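# The number of skew braces and of set-theoretic solutions of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarnieri and Vendramin introduced skew braces and enumerated those of small order. We show that there are $p^{\frac29e^3+O(e^{5/2})}$ skew braces and $p^{\frac4{27}e^3+O(e^{5/2})}$ braces of order $p^e$, and we extend these estimates to all orders. We also show that there are $2^{n^2/2+o(n^2)}$ non-degenerate set-theoretic solutions of the Yang–Baxter equation on $n$ points, of which $2^{n^2/4+o(n^2)}$ are involutive. This answers two problems of Vendramin on the logarithmic scale and proves a conjecture of Jedlička, Pilitowska and Zamojska-Dzienio with the optimal constant.

## 1. Introduction

A *skew brace* is a set $A$ with two group structures, the additive group $(A,\cdot)$ and the multiplicative group $(A,\circ)$, such that $a\circ(bc)=(a\circ b)a^{-1}(a\circ c)$. It is a *brace* if $(A,\cdot)$ is abelian.

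A *solution* on a set $X$ is a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X\times X$ such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ and all $\sigma_x,\tau_y$ are permutations. It is *involutive* if $r^2=\mathrm{id}$.

Let $s(n)$, $b(n)$, $\mathrm{Sol}(n)$ and $\mathrm{Inv}(n)$ be the numbers of isomorphism classes of skew braces, braces, solutions and involutive solutions of size $n$.

Guarnieri and Vendramin [GV] showed that skew braces give solutions and correspond to regular subgroups of holomorphs. They used this to compute $s(n)$ for $n\le30$ and, with four exceptions, $b(n)$ for $n\le120$. Vendramin then posed the problems of estimating, as $n\to\infty$, the number of braces and skew braces [V1] and the number of solutions ([V1]; [V2, Problem 4.15]).

### Previous results

**Exact counts.** The tables of [GV] were extended in [V1, BNY, BEP]; for example, $b(64)=15\,095\,601$. Formulas are known for order $p^3$ [Ba, NZ], order $p^2q$ [AcB] and squarefree order [AlB]. The value of $\mathrm{Inv}(n)$ for $n\le10$ and the number of non-involutive solutions of size $8$ are given in [AMV].

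**Asymptotics for braces.** Two-sided braces are the same as radical rings [Ru]. The number of these of order $p^e$ is $p^{\frac4{27}e^3+O(e^{5/2})}$, by Kruse–Price [KP] and Blackburn–McLean [BM]. In the commutative case the constant is $\frac2{27}$ [Po, BM]. Childs [Ch] used commutative rings to count Hopf–Galois structures when both groups are elementary abelian. For arbitrary braces and skew braces an upper bound $p^{O(e^3)}$ is elementary, but to my knowledge the leading constants were unknown.

**Asymptotics for solutions.** Racks correspond to the solutions with all $\tau_y=\mathrm{id}$. There are $2^{(1/4+o(1))n^2}$ racks of size $n$; the lower bound is due to Blackburn [Bl] and the upper bound to Ashford and Riordan [AR]. Jedlička, Pilitowska and Zamojska-Dzienio [JPZ, §8] obtained the same estimate for involutive solutions of multipermutation level $2$. They conjectured that $\mathrm{Inv}(n)=2^{O(n^2)}$ [JPZ, Conjecture 8.5].

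### New results

Logarithms are to base $2$ unless indicated, and all implied constants are absolute. For $n=\prod_p p^{e_p}>1$ put
$$\mu=\mu(n)=\max_p e_p,\qquad \Lambda(n)=\sum_p e_p^3\log p .$$

**Theorem A.** *For all $n>1$,*
$$\log s(n)=\tfrac29\Lambda(n)+O(\mu^{3/2}\log n),\qquad \log b(n)=\tfrac4{27}\Lambda(n)+O(\mu^{3/2}\log n).$$
*In particular, uniformly in the prime $p$,*
$$s(p^e)=p^{\frac29e^3+O(e^{5/2})},\qquad b(p^e)=p^{\frac4{27}e^3+O(e^{5/2})}.$$

Note that $\Lambda(n)\le(\log n)^3$, with equality for powers of $2$. So there are $2^{(2/9+o(1))(\log x)^3}$ skew braces and $2^{(4/27+o(1))(\log x)^3}$ braces of order at most $x$. When $\mu$ is bounded the error term absorbs the main term, so Theorem A does not replace the exact formulas above.

Theorem A follows from a sharp bound that holds for every prescribed pair of groups. For groups $G,N$ of the same order, let $\mathcal R(G,N)$ be the set of pairs $(\lambda,\pi)$, where $\lambda:G\to\mathrm{Aut}(N)$ is a homomorphism and $\pi:G\to N$ is a bijection with
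$$\pi(gh)=\pi(g)\,\lambda_g(\pi(h)).\tag{1}$$
Equivalently, $g\mapsto(\pi(g),\lambda_g)$ embeds $G$ as a regular subgroup of $\mathrm{Hol}(N)=N\rtimes\mathrm{Aut}(N)$. Such a pair defines a skew brace on $N$ by $\pi(g)\circ\pi(h)=\pi(gh)$. Up to isomorphism, every skew brace with additive group $N$ and multiplicative group $G$ arises in this way [GV, Proposition 1.11 and Theorem 4.2].

**Theorem B.** *For all groups $G,N$ of order $n>1$,*
$$\log|\mathcal R(G,N)|\le\tfrac2{27}\Lambda(n)+O(\mu^{3/2}\log n).$$
*The number $h(G)$ of Hopf–Galois structures on a Galois extension with group $G$ satisfies*
$$\log h(G)\le\tfrac4{27}\Lambda(n)+O(\mu^{3/2}\log n).$$
*Both bounds are attained, up to the error term, when $G=N=\prod_pC_p^{e_p}$.*

**Theorem C.** *As $n\to\infty$,*
$$\log\mathrm{Sol}(n)=\tfrac12n^2+O(n^{29/15}\log n),\qquad \log\mathrm{Inv}(n)=\tfrac14n^2+O(n^{29/15}\log n).$$

The main new content is in the upper bounds. The lower bounds use constructions in the style of Higman, Kruse–Price and Blackburn.

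### Results quoted

We write $P'$ for the derived subgroup, $\gamma_3(P)=[P',P]$, and $\Phi(P)$ for the Frattini subgroup.

* **(F1)** (Sims; [BNV, Proposition 3.8].) If $P$ is nilpotent, $\Delta\le P$ and $\Delta'\gamma_3(P)=P'$, then $\Delta'=P'$.
* **(F2)** (Sims, Newman–Seeley; [BNV, Chapter 5].) There are at most $p^{\frac2{27}e^3+O(e^{5/2})}$ groups of order $p^e$. The sharper estimate of Li and Qiao [LQ] is not needed.
* **(F3)** (Pyber [Py].) There are at most $n^{O(\mu(n))}$ groups of order $n$ with prescribed isomorphism types of Sylow subgroups.
* **(F4)** (Guralnick [Gu], Lucchini [Lu].) Every group of order $n$ is generated by $\mu(n)+1$ elements.
* **(F5)** (Byott [By].) $h(G)$ is the sum, over the isomorphism types $N$ of order $|G|$, of the number of $\mathrm{Aut}(N)$-conjugacy classes of regular embeddings $G\to\mathrm{Hol}(N)$.

Facts (F3) and (F4) depend on the classification of finite simple groups. They are needed only when $n$ is not a prime power. The proof of Theorem C uses none of (F1)–(F5).

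## 2. A lemma on alternating forms

A bilinear form *vanishes on* a subspace $U$ if it is zero on $U\times U$.

**Lemma 1.** *Let $k,L$ be positive integers. Let $\mathcal F$ be a linear space of alternating forms on a finite-dimensional $\mathbb F_p$-space $V$, with $\dim\mathcal F<k^2$. Suppose that for every $j$ and every subspace $U$ of codimension $j$, the members of $\mathcal F$ vanishing on $U$ form a space of dimension at most $Lj$. Then $V$ has a subspace of dimension at most $10k+L+1$ on which no non-zero member of $\mathcal F$ vanishes.*

*Proof.* **Step 1: forms of large rank.** Choose $u_1,\dots,u_k,v_1,\dots,v_k\in V$ independently and uniformly. Let $\varphi\in\mathcal F$ have rank $\rho>2k$, and let $\omega$ be a primitive complex $p$th root of unity.

For any bilinear form $B$, the average of $\omega^{B(u,v)}$ is $p^{-\operatorname{rk}B}$. For a $k\times k$ matrix $C$, the form $\sum C_{ij}\varphi(u_i,v_j)$ on $V^k\times V^k$ has rank $\rho\operatorname{rk}C$. There are at most $p^{2kr}$ matrices $C$ of rank $r$. Orthogonality of characters therefore gives
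$$\Pr[\varphi(u_i,v_j)=0\text{ for all }i,j]=p^{-k^2}\sum_Cp^{-\rho\operatorname{rk}C}\le p^{-k^2}\sum_{r=0}^kp^{-r}<2p^{-k^2}.$$
Let $Z$ be the space of members of $\mathcal F$ vanishing on the span of the chosen vectors. Since $|\mathcal F|\le p^{k^2-1}$, we can fix the vectors so that every member of $Z$ has rank at most $2k$.

**Step 2: all of $Z$ vanishes on a subspace $V_1$ of codimension at most $4k$.** This is a Flanders-type argument, valid over every field. Take $\varphi\in Z$ of maximal rank $r$. Its radical $R$ has codimension $r$.

Let $\psi\in Z$ have rank $s$ on $R$, and choose $S\le R$ of dimension $s$ on which $\psi$ is non-degenerate. Then $V=S\oplus S^\perp$, where $\perp$ refers to $\psi$. As $S\le R$, this decomposition is also orthogonal for $\varphi$ and for $\varphi+\psi$. On $S^\perp$ the forms $\psi$ and $\varphi+\psi$ have rank at most $r-s$, while their difference has rank $r$. Hence $s\le r/2$.

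Thus restriction to $R$ at least halves the maximal rank. Iterating gives $V_1$, of codimension at most $r+r/2+\dots\le4k$.

**Step 3: the remaining forms.** Write $V=E\oplus V_1$. Let $0\neq\varphi\in Z$ vanish on $E$. Its pairing $E\times V_1\to\mathbb F_p$ has some rank $r\ge1$. If $E_\varphi\le E$ is the left kernel of this pairing, then $\varphi$ vanishes on $E_\varphi\oplus V_1$, which has codimension $r$.

There are at most $p^{4kr}$ subspaces of codimension $r$ in $E$. So, by hypothesis, at most $p^{(4k+L)r}$ of these forms have a given value of $r$.

Choose $\ell=4k+L+1$ independent uniform vectors $y_i\in V_1$. The probability that $\varphi(E,y_i)=0$ for all $i$ is $p^{-r\ell}$. The expected number of forms for which this happens is at most $\sum_{r=1}^{4k}p^{-r}<1$, so for some choice there are none. The span of $E$ and all the $u_i,v_i,y_i$ is the required subspace. ∎

## 3. The upper bound for prime powers

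Fix groups $G,N$ of order $p^e$, and put $k=\lfloor\sqrt{2e}\rfloor+1$. Let $(\lambda,\pi)\in\mathcal R(G,N)$ and $\Gamma=N\rtimes_\lambda G$.

Call a pair of subgroups $G_1\le G$, $N_1\le N$ *admissible* if $N_1$ is $\lambda(G_1)$-invariant and $\pi(G_1)\subseteq N_1$.

Sims' enumeration of $p$-groups uses a subgroup with as few generators as possible that has the same derived subgroup as the whole group. The next lemma shows that, after passing to an admissible pair of small index, $O(\sqrt e)$ generators always suffice.

**Lemma 2.** *There are an admissible pair $(G_1,N_1)$ with $|G:G_1|\le p^k$, and elements $h_1,\dots,h_{14k}\in G_1$ and $u_1,\dots,u_{14k}\in N_1$, such that*
$$G_1'\le H:=\langle h_1,\dots,h_{14k}\rangle,\qquad W:=N_1'[N_1,G_1]\le K:=\langle\lambda_h(u_i):h\in H,\ i\le14k\rangle .$$

*Proof.* Choose an admissible pair for which $\Gamma_1=N_1\rtimes G_1$ minimises
$$\log_p|\Gamma_1'|+k\log_p|\Gamma:\Gamma_1|.$$
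The pair $(G,N)$ gives a value at most $2e<k^2$. Hence $|G:G_1|\le|\Gamma:\Gamma_1|\le p^k$.

Put $V=\Gamma_1/\Phi(\Gamma_1)$ and $T=\Gamma_1'/\gamma_3(\Gamma_1)\Phi(\Gamma_1')$. Commutation induces an alternating bilinear map $V\times V\to T$ whose values span $T$. This identifies $T^*$ with a space $\mathcal F$ of alternating forms on $V$, and $\dim\mathcal F<k^2$. We check the hypothesis of Lemma 1 with $L=3k$.

Let $U\le V$ have codimension $j$, and let $Y\trianglelefteq\Gamma_1$ be its preimage. Since $\Gamma_1/Y$ is abelian, (1) shows that $g\mapsto\pi(g)Y$ is a homomorphism $G_1\to\Gamma_1/Y$. Therefore
$$G_2=\{g\in G_1:g\in Y,\ \pi(g)\in Y\}$$
is a subgroup of index at most $p^{2j}$ in $G_1$. Also $N_2=N_1\cap Y$ is normal in $\Gamma_1$ and has index at most $p^j$ in $N_1$.

The pair $(G_2,N_2)$ is admissible. The group $\Gamma_2=N_2\rtimes G_2$ lies in $Y$ and has index at most $p^{3j}$ in $\Gamma_1$. By minimality,
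$$|\Gamma_1':Y'|\le|\Gamma_1':\Gamma_2'|\le p^{3kj}.$$
The forms vanishing on $U$ are the functionals that kill the image of $Y'$ in $T$. They therefore form a space of dimension at most $3kj$, as required.

By Lemma 1 there are $14k$ elements of $\Gamma_1$ generating a subgroup $\Delta$ such that $\Delta'$ maps onto $T$. Then $\Delta'\gamma_3(\Gamma_1)=\Gamma_1'$, so $\Delta'=\Gamma_1'$ by (F1).

Write these elements as $u_ih_i$ with $u_i\in N_1$ and $h_i\in G_1$. Then $\Gamma_1'\le\Delta\le K\rtimes H$. Intersecting with $G$ and with $N$ gives the two inclusions. ∎

**Proposition 3.** $\log_p|\mathcal R(G,N)|\le\frac2{27}e^3+O(e^{5/2})$.

*Proof.* We attach to each $(\lambda,\pi)$ a record that determines it. Take the subgroups and elements of Lemma 2, and write $|W|=p^w$ and $a=e-w$.

The group $G_1$ acts trivially on $N_1/W$, so $g\mapsto\pi(g)W$ is a homomorphism $G_1\to N_1/W$. Its image $N_0/W$ has order at most $p^a$. Choose $x_1,\dots,x_a\in G_1$ whose images generate $N_0/W$, and choose generators $x_{a+1},\dots,x_{a+e}$ of $G_1$. Put $v_i=\pi(x_i)$ for all $i$.

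As $\pi$ is injective, $|N_0|\ge|G_1|\ge p^{e-k}$. Hence there are $y_1,\dots,y_k\in N$ and $g_1,\dots,g_k\in G$ with
$$N=\langle W,v_1,\dots,v_a,y_1,\dots,y_k\rangle,\qquad G=\langle x_1,\dots,x_{a+e},g_1,\dots,g_k\rangle.\tag{2}$$

The record consists of:

1. the subgroup $W$, all the elements $h_i,u_i,x_i,y_i,g_i$, and the values of $\pi$ at all $h_i,x_i,g_i$;
2. the automorphisms $\lambda_{h_i}$ and $\lambda_{g_i}$;
3. all the elements $\lambda_{x_i}(u_j)$ and $\lambda_{x_i}(y_j)$;
4. the elements $v_j^{-1}\lambda_{x_i}(v_j)\in W$ for $1\le i\le j\le a$.

Every subgroup of $N$ is generated by $e$ elements, and $|\mathrm{Aut}(N)|\le p^{e^2}$. So items 1–3 have $p^{O(ke^2)}=p^{O(e^{5/2})}$ possible values. Given these, item 4 has at most $p^{wa(a+1)/2}$ values. Since $a+w=e$,
$$\tfrac12wa(a+1)\le\tfrac2{27}e^3+e^2.$$

It remains to recover $(\lambda,\pi)$ from the record. Recall that the groups $G$ and $N$ are fixed. Since $g\mapsto(\pi(g),\lambda_g)$ is a homomorphism, items 1 and 2 determine $\lambda$ and $\pi$ on $H$.

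As $G_1'\le H\le G_1$, the subgroup $H$ is normal in $G_1$. The identity
$$\lambda_{x_i}(\lambda_h(u_j))=\lambda_{x_ihx_i^{-1}}(\lambda_{x_i}(u_j))\qquad(h\in H)$$
then determines each $\lambda_{x_i}$ on $K$, and hence on $W$. By (2) and item 3,

$$\lambda_{x_i}\text{ is determined once }\lambda_{x_i}(v_1),\dots,\lambda_{x_i}(v_a)\text{ are known.}\tag{3}$$

For any $i,j$, the element $z=x_ix_jx_i^{-1}x_j^{-1}$ lies in $H$. Applying (1) to $x_ix_j=zx_jx_i$ gives
$$v_i\,\lambda_{x_i}(v_j)=\pi(z)\,\lambda_z\big(v_j\,\lambda_{x_j}(v_i)\big).\tag{4}$$
So $\lambda_{x_j}(v_i)$ determines $\lambda_{x_i}(v_j)$.

Item 4 and (4) now give $\lambda_{x_i}(v_j)$ for all $i,j\le a$. By (3), the automorphisms $\lambda_{x_1},\dots,\lambda_{x_a}$ are determined.

Next let $i>a$. For every $j\le a$ we now know $\lambda_{x_j}(v_i)$, and hence $\lambda_{x_i}(v_j)$ by (4). So (3) determines $\lambda_{x_i}$.

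Thus $\lambda$ and $\pi$ are known on the generators of $G$ in (2), and therefore on all of $G$. ∎

## 4. Proofs of Theorems A and B

### Upper bounds

Let $|G|=|N|=n$ and $(\lambda,\pi)\in\mathcal R(G,N)$. We need Truman's Sylow theorem for skew braces [Tr], and include a short proof.

**Lemma 4.** *For every prime $p$ there are Sylow $p$-subgroups $Q\le G$ and $S\le N$ such that $\pi(Q)=S$ and $S$ is $\lambda(Q)$-invariant.*

*Proof.* Take a Sylow $p$-subgroup $Q_0$ of $G$. The number of Sylow $p$-subgroups of $N$ is prime to $p$, so one of them, $S_0$, is $\lambda(Q_0)$-invariant.

The group $G$ acts on $N$ by $g*u=\pi(g)\lambda_g(u)$. Under this action $Q_0$ permutes the left cosets of $S_0$. Their number is prime to $p$, so $Q_0$ fixes some coset $\pi(x)S_0$. This coset equals $x*S$, where $S=\lambda_x^{-1}(S_0)$.

Put $Q=x^{-1}Q_0x$. For $q\in Q$ we have $q*S=S$. Hence $\pi(q)=q*1\in S$ and $\lambda_q(S)=S$. Finally $\pi(Q)=S$ because $|Q|=|S|$. ∎

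Thus $S\rtimes Q$ is a Sylow $p$-subgroup of $\Gamma=N\rtimes_\lambda G$, and it comes from an element of $\mathcal R(Q,S)$. The isomorphism types of $Q$ and $S$ depend only on $G$ and $N$. By Proposition 3, there are at most $p^{\frac2{27}e_p^3+O(e_p^{5/2})}$ possible isomorphism types of $S\rtimes Q$.

Apply (F3) to the order $n^2$, and use $\sum_pe_p^{5/2}\log p\le\mu^{3/2}\log n$. The number of possible isomorphism types of $\Gamma$ is then at most
$$2^{\frac2{27}\Lambda(n)+O(\mu^{3/2}\log n)}.\tag{5}$$

The action $\lambda$ is determined by $\Gamma$ together with the embeddings of $N$ and $G$ in it. The map $\pi$ is determined by $\lambda$ and its values on generators of $G$. By (F4), these choices contribute a factor $n^{O(\mu)}$. So $|\mathcal R(G,N)|$ has a bound of the form (5).

By (F2) and (F3), the number $f(n)$ of groups of order $n$ also has a bound of the form (5). At most $n$ of these groups are abelian. Put $R=\max_{G,N}|\mathcal R(G,N)|$. Then
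$$s(n)\le f(n)^2R,\qquad b(n)\le nf(n)R,\qquad h(G)\le f(n)R,$$
the last by (F5). This proves all the upper bounds in Theorems A and B.

### Lower bounds

First let $n=p^e$. Put $w=\lfloor e/3\rfloor$ and $a=e-w$. Let $V=\mathbb F_p^a$ have basis $\varepsilon_1,\dots,\varepsilon_a$, and let $W=\mathbb F_p^w$.

Let $\alpha,\beta:V\times V\to W$ be bilinear, with $\alpha(\varepsilon_i,\varepsilon_j)=0$ for $i\ge j$. Define two group structures on $V\times W$ by
$$(v,x)(v',x')=(v+v',\,x+x'+\alpha(v,v')),$$
$$(v,x)\circ(v',x')=(v+v',\,x+x'+\beta(v,v')).$$
Then $(v,x)\circ(v',x')=(v,x)\,\theta_v(v',x')$, where
$$\theta_v(v',x')=(v',\,x'+(\beta-\alpha)(v,v')).$$
Each $\theta_v$ is an automorphism of the first group. So we obtain a skew brace $A_{\alpha,\beta}$.

For $i<j$, the additive commutator of $(\varepsilon_i,0)$ and $(\varepsilon_j,0)$ is $(0,\alpha(\varepsilon_i,\varepsilon_j))$. For all $i,j$, the two products of these elements differ by $(0,(\beta-\alpha)(\varepsilon_i,\varepsilon_j))$.

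Hence, given an isomorphism from $A_{\alpha,\beta}$ to a fixed skew brace, the images of the $(\varepsilon_i,0)$ and of a fixed basis of $0\times W$ determine $(\alpha,\beta)$. Each isomorphism class therefore contains at most $p^{e^2}$ of the $A_{\alpha,\beta}$.

Put $c=w\binom a2=\frac2{27}e^3+O(e^2)$. Call $\beta$ *special* if it is symmetric and all $\beta(\varepsilon_i,\varepsilon_i)=0$. In that case the multiplicative group is abelian and generated by elements of order $p$, so it is elementary abelian. We obtain the following counts.

| Restriction | Number of pairs $(\alpha,\beta)$ | Groups forced to be $C_p^e$ |
|---|---|---|
| none | at least $p^{3c}$ | neither |
| $\alpha=0$ | at least $p^{2c}$ | additive |
| $\beta$ special | $p^{2c}$ | multiplicative |
| $\alpha=0$, $\beta$ special | $p^{c}$ | both |

Dividing by $p^{e^2}$ gives, in order, the lower bounds for $s(p^e)$, $b(p^e)$, $h(C_p^e)$ and $|\mathcal R(C_p^e,C_p^e)|$. For the third we use (F5) and the fact that $\mathrm{Aut}(N)$-conjugate embeddings give isomorphic skew braces.

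For general $n$, take direct products over the primes dividing $n$. The factors are the unique additive Sylow subgroups of the product, so the product determines their isomorphism types. The lower bounds therefore multiply. This completes the proofs of Theorems A and B. ∎

## 5. Proof of Theorem C

Let $X=\{1,\dots,n\}$. Comparing first coordinates in the braid relation gives
$$\sigma_t\sigma_y=\sigma_{\sigma_t(y)}\,\sigma_{\tau_y(t)}\qquad(t,y\in X).\tag{6}$$

**Proposition 5.** *At most $2^{n^2/4+O(n^{29/15}\log n)}$ families $(\sigma_x)_{x\in X}$ occur in solutions on $X$.*

The strategy of first revealing a small amount of information, and the division into high and low elements, are adapted from [AR]. Centralisers of point stabilisers are used for racks in [Bl]. For a general solution the set of all $\sigma_x$ need not be closed under conjugation, which is the key property of racks. Steps 2 and 4 below replace that property.

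*Proof.* Let $n$ be large and put $M=\lfloor n^{1/15}\rfloor$. We attach to each solution a record of $O(n^2\log n/M)$ bits. We then show that at most $2^{n^2/4}$ families $\sigma$ share a record. A point costs $O(\log n)$ bits and a permutation costs $O(n\log n)$ bits. So we may record $O(n^2/M)$ points and $O(n/M)$ permutations.

**Step 1: high elements.** Put
$$D(v)=\{t:\tau_y(t)=v\text{ for some }y\}.$$
Call $v$ *high* if $|D(v)|\ge M^4$, and *low* otherwise.

Let $v$ be high. For each $t\in D(v)$ choose $y_t,u_t$ with $r(t,y_t)=(u_t,v)$. The $y_t$ are distinct because each $\tau_y$ is injective. The $u_t$ are distinct because $r$ is injective. So every point lies in $\{t,y_t,u_t\}$ for at most three values of $t$, and we can greedily select at least $M^4/9$ pairwise disjoint sets of this form.

Form $S\subseteq X$ by including each point independently with probability $1/M$. The probability that $S$ contains none of the selected sets is at most
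$$(1-M^{-3})^{M^4/9}\le\exp(-M/9)=o(1/n).$$
Also $|S|\le2n/M$ with probability at least $1/2$.

By (6), we can therefore fix $S$ with $|S|\le 2n/M$ such that every high $v$ satisfies $\sigma_v=\sigma_u^{-1}\sigma_t\sigma_y$ for some $t,y,u\in S$.

*Record* $S$, the permutations $\sigma_s$ for $s\in S$, the set of high elements, and one such triple for each high element. This determines $\sigma_v$ for every high $v$.

**Step 2: a sample.** Put $d=\lceil2M^4\log n\rceil$. We claim that there is a set $T$ of at most $M^{10}$ points for which $H=\langle\sigma_t:t\in T\rangle$ has the following properties.

* (a) At most $2M^{14}\le 2n/M$ low elements have the form $\tau_y(t)$ with $t\in T$ and $y\in X$.
* (b) For every $H$-invariant set $B$ with $|B|\le d$, there are at most $n/M$ points $x$ such that $\sigma_x$ agrees on $B$ with no element of $H$.

Let $T$ consist of $M^{10}$ independent uniform points. For a low $v$, the probability that $T$ meets $D(v)$ is at most $M^{14}/n$. By Markov's inequality, (a) holds with probability at least $1/2$.

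Now consider pairs $(B,A)$ with $|B|\le d$ and $A\le\mathrm{Sym}(B)$. Each $A$ is generated by at most $\log(d!)$ elements. So the number of pairs is at most
$$2^{O(d^2\log^2n)}=2^{O(M^8\log^4n)}.$$
Call a pair *bad* if $\sigma_x|_B\notin A$ for more than $n/M$ points $x$; here $\sigma_x|_B\notin A$ includes the case $\sigma_x(B)\ne B$. For a bad pair,
$$\Pr[\sigma_t|_B\in A\text{ for all }t\in T]\le(1-1/M)^{M^{10}}\le\exp(-M^9).$$
With probability $1-o(1)$ this event occurs for no bad pair. Taking $A$ to be the group induced by $H$ on $B$ then gives (b). This proves the claim.

*Record* $T$, the $\sigma_t$ for $t\in T$, the points $\tau_y(t)$ for $t\in T$ and $y\in X$, and $\sigma_v$ for the low elements $v$ in (a).

The record now determines $H$. It also determines all the permutations
$$\kappa(h,y)=\sigma_{h(y)}^{-1}\,h\,\sigma_y\qquad(h\in H,\ y\in X).\tag{7}$$
Indeed, $\kappa(\sigma_t,y)=\sigma_{\tau_y(t)}$ by (6), and this is known for $t\in T$. Moreover $\kappa(gh,y)=\kappa(g,h(y))\,\kappa(h,y)$, and the $\sigma_t$ generate the finite group $H$ as a monoid.

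All choices below are made by a fixed rule depending only on $H$.

**Step 3: large orbits.** Choose a representative of each $H$-orbit. At most $n/M$ orbits have more than $M$ points. *Record* $\sigma_y$ for their representatives $y$, and let $Y$ be the set of the remaining representatives.

Call an $H$-orbit *short* if it has at most $M^2$ points, and *long* otherwise. For $y\in Y$ the stabiliser $H_y$ has index at most $M$. Hence every $H_y$-orbit inside a long orbit has more than $M$ points.

For each $y\in Y$, *record* $\sigma_y^{-1}(z)$ for one point $z$ of each such $H_y$-orbit. This is at most $n^2/M$ points in total.

**Step 4: short orbits.** For an $H$-invariant set $P$, let $K$ be its pointwise stabiliser in $H$. Write $K^O$ for the group induced by $K$ on a short orbit $O$. Say that $y\in Y$ *affects* $O$ if $(K\cap H_y)^O\ne K^O$.

Start with $P=\varnothing$. While some $y\in Y$ affects short orbits of total size greater than $n/M$, add the $H$-orbit of $y$ to $P$ and update $K$. The non-negative quantity
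$$\sum_{O\text{ short}}|O|\log|K^O|$$
is initially at most $nM^2\log n$, and it drops by more than $n/M$ at each step. So there are at most $M^3\log n$ steps.

Fix the final $P$ and $K$. Then $|P|\le M^4\log n$, so $|P\cup O|\le d$ for every short orbit $O$.

Let $y\in Y$ and let $O$ be short. Call $(y,O)$ *exceptional* if $y$ affects $O$, or if $\sigma_y$ agrees on $P\cup O$ with no element of $H$. By the stopping rule and (b),
$$\sum_{(y,O)\text{ exceptional}}|O|\le 2n^2/M.$$

*Record* the exceptional pairs, the values of $\sigma_y^{-1}$ on $O$ for each exceptional pair $(y,O)$, and $\sigma_y|_P$ for every $y\in Y$. This completes the record, which has the stated size.

**Step 5: families with a given record.** Fix a solution with family $\sigma$, and let $\tilde\sigma$ be the family of any solution with the same record. Put $\delta_y=\tilde\sigma_y\sigma_y^{-1}$. The permutations (7) are the same for both families, so
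$$\delta_{h(y)}=h\,\delta_y\,h^{-1}\qquad(h\in H,\ y\in X).$$
In particular $\delta_y$ centralises $H_y$. By Step 3, $\delta_y=1$ for the representatives outside $Y$. So $\tilde\sigma$ is determined by the $\delta_y$ with $y\in Y$.

Fix $y\in Y$. By Step 3, $\delta_y$ fixes a point of each $H_y$-orbit inside a long orbit. As it centralises $H_y$, it fixes all long orbits pointwise. By Step 4, it also fixes $O$ pointwise whenever $(y,O)$ is exceptional.

Suppose that $O$ is short and $(y,O)$ is not exceptional. Then $\sigma_y$ and $\tilde\sigma_y$ agree on $P\cup O$ with elements $h$ and $\tilde h$ of $H$, respectively. These two elements agree on the $H$-invariant set $P$, so $\tilde hh^{-1}\in K$. Hence $\delta_y$ preserves $O$, and $\delta_y|_O\in K^O$.

But $\delta_y$ centralises $K\cap H_y$, which induces all of $K^O$ because $y$ does not affect $O$. Therefore
$$\delta_y|_O\in Z(K^O).$$

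The order of an abelian permutation group is at most the product of its orbit lengths. Since $\ell\le2^{\ell-1}$ for every positive integer $\ell$, we get $|Z(K^O)|\le2^{|O|-1}$.

Let $c$ be the number of short orbits. Each $\delta_y$ then has at most $2^{n-c}$ possible values, and $|Y|\le c$. So the number of families $\tilde\sigma$ is at most
$$2^{c(n-c)}\le2^{n^2/4}.\qquad∎$$

### Upper bounds in Theorem C

If $r$ is involutive, then $\tau_y(x)=\sigma_{\sigma_x(y)}^{-1}(x)$. So $\sigma$ determines $r$, and Proposition 5 bounds $\mathrm{Inv}(n)$.

In general, conjugating $r$ by the flip gives the solution $(x,y)\mapsto(\tau_x(y),\sigma_y(x))$. So Proposition 5 also bounds the number of families $\tau$. Squaring that bound gives the bound for $\mathrm{Sol}(n)$.

### Lower bounds in Theorem C

We use the $2$-reductive construction (compare [Bl, JPZ]). Let $X$ be the disjoint union of $m=\lfloor n/2\rfloor$ groups $A_i$ of order $2$, together with one trivial group if $n$ is odd. For arbitrary $f_{ij}\in A_j$ and $g_{ij}\in A_i$ define
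$$r\big((i,a),(j,b)\big)=\big((j,\,b+f_{ij}),\ (i,\,a+g_{ij})\big).$$
This map is bijective, and its maps $\sigma_x,\tau_y$ are permutations. Both sides of the braid relation send $((i,a),(j,b),(l,c))$ to
$$\big((l,\,c+f_{il}+f_{jl}),\ (j,\,b+f_{ij}+g_{jl}),\ (i,\,a+g_{ij}+g_{il})\big).$$
So $r$ is a solution. It is involutive when $g_{ij}=f_{ji}$ for all $i,j$.

We obtain at least $2^{2m^2}$ solutions on $X$, of which at least $2^{m^2}$ are involutive. An isomorphism class contains at most $n!=2^{O(n\log n)}$ of them. This proves Theorem C. ∎

## References

[AcB] E. Acri, M. Bonatto, *Skew braces of size $p^2q$*, I and II; part II is arXiv:2004.04232.

[AlB] A. Alabdali, N. Byott, *Skew braces of squarefree order*, arXiv:1910.07814.

[AMV] Ö. Akgün, M. Mereb, L. Vendramin, *Enumeration of set-theoretic solutions to the Yang–Baxter equation*, arXiv:2008.04483.

[AR] M. Ashford, O. Riordan, *Counting racks of order $n$*, arXiv:1607.07036.

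[Ba] D. Bachiller, *Classification of braces of order $p^3$*, J. Pure Appl. Algebra 219 (2015).

[BEP] A. Ballester-Bolinches, R. Esteban-Romero, V. Pérez-Calabuig, *Enumeration of left braces with additive group $C_2\times C_2\times C_4\times C_4$*, arXiv:2212.03167.

[Bl] S. Blackburn, *Enumerating finite racks, quandles and kei*, Electron. J. Combin. 20 (2013).

[BM] S. Blackburn, K. R. McLean, *The enumeration of finite rings*, arXiv:2107.13215.

[BNV] S. Blackburn, P. Neumann, G. Venkataraman, *Enumeration of Finite Groups*, Cambridge University Press, 2007.

[BNY] V. Bardakov, M. Neshchadim, M. Yadav, *Computing skew left braces of small orders*, arXiv:1907.08978.

[By] N. Byott, *Uniqueness of Hopf Galois structure for separable field extensions*, Comm. Algebra 24 (1996).

[Ch] L. Childs, *On abelian Hopf Galois structures and finite commutative nilpotent rings*, New York J. Math. 21 (2015).

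[Gu] R. Guralnick, *On the number of generators of a finite group*, Arch. Math. 53 (1989).

[GV] L. Guarnieri, L. Vendramin, *Skew braces and the Yang–Baxter equation*, Math. Comp. 86 (2017).

[JPZ] P. Jedlička, A. Pilitowska, A. Zamojska-Dzienio, *The construction of multipermutation solutions of the Yang–Baxter equation of level 2*, arXiv:1901.01471.

[KP] R. Kruse, D. Price, *Enumerating finite rings*, J. London Math. Soc. (2) 2 (1970).

[LQ] Y. Li, Y. Qiao, *From almost tight $p$-group enumeration to $2$-group domination among finite groups*, arXiv:2610.14509.

[Lu] A. Lucchini, *A bound on the number of generators of a finite group*, Arch. Math. 53 (1989).

[NZ] K. Nejabati Zenouz, *On Hopf–Galois structures and skew braces of order $p^3$*, PhD thesis, University of Exeter, 2018.

[Po] B. Poonen, *The moduli space of commutative algebras of finite rank*, J. Eur. Math. Soc. 10 (2008).

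[Py] L. Pyber, *Enumerating finite groups of given order*, Ann. of Math. 137 (1993).

[Ru] W. Rump, *Braces, radical rings, and the quantum Yang–Baxter equation*, J. Algebra 307 (2007).

[Tr] P. Truman, *Analogues of Sylow's first theorem, Cauchy's theorem, and Hall's theorem for skew braces*, arXiv:2606.18414.

[V1] L. Vendramin, *Problems on skew left braces*, arXiv:1807.06411.

[V2] L. Vendramin, *Skew braces: a brief survey*, arXiv:2311.07112.
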